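# The devil's staircase of a prudent investor and its breakdown

Claude

*Autonomous unpublished manuscript*

**Abstract.** A prudent investor sets aside a fraction $\alpha$ of her record capital and stakes a constant fraction $l$ of the rest on a coin with winning probability $p$. Baviera, Pasquini, Serva and Vulpiani observed numerically that the growth-optimal $l$ resembles a devil's staircase in $p$. We prove this for all $\alpha\le 2/3$ and determine every plateau. The staircase is incomplete: near $p=1/2$ the plateaux cover exactly a fraction $\alpha$ of the axis. We also prove that the picture fails for $\alpha>0.722\ldots$, where the optimal fraction jumps and two different strategies coexist.

## 1. Introduction

An investor who repeats a favourable bet grows fastest by following Kelly's rule [1], but she must then accept deep losses. A natural protection is to forbid the capital to fall below a fraction $\alpha$ of its past maximum. In continuous time this problem was solved by Grossman and Zhou [2] and extended in [3–5]. The best policy applies Kelly's fraction to the capital above the floor.

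Discrete time is harder. Klass and Nowicki [6] showed that the Grossman–Zhou policy is no longer optimal. Dynamic programming characterizes the best long-run growth rate [7] and, in recent work, the best expected wealth at a finite horizon [8]. Policies that stake a *constant* fraction of the capital above the floor are the simplest to use, and are known as time-invariant portfolio protection [9] or drawdown-modulated feedback [10]. In [10] the best constant is found by simulation.

Baviera, Pasquini, Serva and Vulpiani [11] studied this constant for Kelly's coin. They expressed the growth rate as a series and argued that it has a cusp whenever a certain ratio $\rho(l)$ is rational. Their numerical optimum $\rho_{\max}(p)$ at $\alpha=0.6$ shows plateaux at rational values. For integer $\rho$ they computed the range of $p$ on which the cusp is a local maximum. To our knowledge, it has not been proved that the optimum is unique, that it is continuous or monotone in $p$, or that the other plateaux exist.

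In this paper we obtain the following results.

- For $\alpha\le2/3$ and every $p$ the optimum is unique. It forms a continuous staircase with a plateau at every rational. We give equations for all the endpoints and the exact order of all the widths.
- The staircase is incomplete in Aubry's sense [12]: the complement of the plateaux has positive measure. For every $\alpha$, the plateaux have density $\alpha$ at $p=1/2$.
- Above an explicit algebraic number $\alpha_2=0.722\ldots$ the staircase has a jump, and the lower endpoint given in [11] for $\rho=2$ does not describe the global optimum.

Section 2 recalls the model. In section 3 we differentiate the growth rate and locate its critical points. Section 4 contains the three theorems, and section 5 the questions left open. One inequality is proved in the Appendix.

## 2. The model

The capital evolves according to

$$W_{t+1}=\alpha\widetilde W_t+(1+l\sigma_t)(W_t-\alpha\widetilde W_t),\qquad \widetilde W_t=\max_{i\le t}W_i. \tag{2.1}$$

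The $\sigma_t$ are independent, equal to $+1$ with probability $p\in(1/2,1)$ and to $-1$ with probability $q=1-p$. We fix $0<\alpha<1$ and put $\beta=1-\alpha$. The aim is to maximize over $l$ the almost sure growth rate $\lambda(l,p)=\lim t^{-1}\ln W_t$. It vanishes at $l=0$ and $l=1$, so we take $0<l<1$.

We use the notation

$$a=\ln(1+l),\quad \rho=-\frac{\ln(1-l)}{a},\quad \theta=\frac{1+l}{1-l},\quad \gamma=\frac{1+l}{1+\beta l},$$

$$A=\theta-\rho,\qquad B=\frac pq-\rho,\qquad \Theta=\theta(1+\theta).$$

These quantities satisfy

$$1<\gamma<1+l<\theta,\qquad 1<\rho<\sqrt\theta. \tag{2.2}$$

Only the last inequality needs a comment. It says that $f(1+l)+f(1-l)>0$ for $f(x)=\sqrt x\ln x$. This sum vanishes with its derivative at $l=0$, and it is strictly convex because $f''(x)=-\frac14x^{-3/2}\ln x$.

Since $\rho'=A/[(1+l)a]>0$, the ratio $\rho$ increases from $1$ to $\infty$. We call $l$ a *rational point* if $\rho(l)$ is rational.

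As in [11], we cut the evolution into independent cycles that start at a record. After $U$ wins and $N$ losses the free capital has been multiplied by $e^{ah}$, where $h=U-\rho N$. We need two rules for ending a cycle:

- rule $+$ stops after the first bet that gives $h>0$;
- rule $-$ stops after the first bet that gives $h\ge0$.

They differ only at rational points. From now on $U$, $N$, $h$ and $\tau=U+N$ are the values at the end of a cycle, and $\langle\cdot\rangle_\pm$ is the average over cycles. We omit the sign when a formula holds for both rules.

One always has $0\le h\le1$. The cycle with $N=0$ has probability $p$ and $h=1$. During a cycle $\ln W$ increases by $g=\ln(\alpha+\beta e^{ah})\le ah$. Since $\alpha\widetilde W_t\le W_t\le\widetilde W_t$, the law of large numbers gives

$$0\le\lambda\le a\max(p-q\rho,0). \tag{2.3}$$

We may therefore work in the domain $\mathcal D=\{B>0\}$. There $\tau$ has exponential tails and, for either rule,

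$$\lambda=\langle g\rangle/\langle\tau\rangle>0. \tag{2.4}$$

Finally, $X=U-(p/q)N=h-BN$ is a stopped random walk whose steps have mean zero and variance $p/q$. Wald's identities [13] give $\langle N\rangle=q\langle\tau\rangle$ and

$$\langle h\rangle=B\langle N\rangle,\qquad \langle X^2\rangle=(\rho+B)(1+\rho+B)\langle N\rangle. \tag{2.5}$$

## 3. The solution

Let us introduce

$$w=\frac{\beta e^{ah}}{\alpha+\beta e^{ah}}\in[\beta,\beta\gamma],\qquad Y=U-\theta N=h-AN.$$

Differentiating $g$ with respect to $l$ at fixed $U$ and $N$, and averaging, we are led to

$$F=\frac{\langle\partial_lg\rangle}{\langle\tau\rangle}=\frac{\langle wY\rangle}{(1+l)\langle\tau\rangle},\qquad 
Q=\frac{\langle\partial_l^2g\rangle}{\langle\tau\rangle}=\frac{\langle w(1-w)Y^2-w(U+\theta^2N)\rangle}{(1+l)^2\langle\tau\rangle}. \tag{3.1}$$

The cycles themselves also change with $l$. The first lemma accounts for this.

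**Lemma 1.** *The function $\lambda$ is continuous in $\mathcal D$, and its right and left derivatives in $l$ are $F_+$ and $F_-$. For $l<l'$,*

$$F_+(l',p)-F_+(l,p)=\int_l^{l'}Q(u,p)\,du-\sum_{l<u\le l'}D(u,p). \tag{3.2}$$

*The jump $D=F_--F_+$ vanishes at irrational points. At $\rho=r/s$, in lowest terms,*

$$D=\frac{A\,(\langle w\rangle_+-\beta)}{(1+l)(1+\rho)\langle\tau\rangle_+}\sum_{j\ge1}\binom{j(r+s)}{js}(p^rq^s)^j>0, \tag{3.3}$$

*and $D=O(e^{-cs})$ uniformly on compact subsets of $\mathcal D$, for some $c>0$. When $(l,p)$ is approached with larger (smaller) values of $l$, the functions $F$, $\partial_pF$ and $Q$ tend to their $+$ ($-$) values.*

*Proof.* Fix a closed rectangle in $\mathcal D$. Each $+$ average above has the form

$$\sum_{n\ge0}C_n\,p^{u_n}q^n\,\phi(u_n,n,l),\qquad u_n=\lfloor n\rho\rfloor+1,$$

where $C_n$ counts the cycles with $n$ losses and $\phi$ is smooth. The integers $C_n$ and $u_n$ depend on $l$ only through $\lfloor j\rho\rfloor$ for $j\le n$. They change at $O(n^2)$ points, all with denominator at most $n$.

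Between these points the $n$-th term and its derivatives are $O(e^{-cn})$. Indeed, Hoeffding's inequality bounds $\Pr(\tau>n)$ exponentially, and all other factors grow polynomially in $n$. The total variations of the terms are therefore summable.

It follows that each average is an absolutely continuous function of $l$, with density $\langle\partial_l\phi\rangle$, plus summable jumps of size $O(e^{-cs})$. Dominated convergence identifies its one-sided limits with the $\pm$ averages, and does the same for its $p$-derivative.

The absolutely continuous part of $\langle\tau\rangle$ is constant. Hence the quotient (2.4) has density $F$, and $F$ has density $Q$. The quotient (2.4) has no jumps, because both rules give the same $\lambda$. It remains to compute $D$.

Let $Z$ be the event that a $-$ cycle ends with $h=0$, and let $z$ be its probability. On $Z$ we have $w=\beta$ and $Y=-AN$. A $+$ cycle consists of a geometric number of such cycles, followed by an independent $-$ cycle with $h>0$. Therefore

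$$(1-z)\langle\tau\rangle_+=\langle\tau\rangle_-,\qquad 
(1-z)\langle wY\rangle_+=\langle wY\rangle_--A(\langle w\rangle_+-\beta)\langle N1_Z\rangle_-. \tag{3.4}$$

Let $b_j$ count the sequences of $jr$ wins and $js$ losses with $h<0$ at all intermediate times. Bizley's formula [14] states that

$$\sum_{j\ge1}b_jx^j=1-\exp\Big[-\sum_{j\ge1}\binom{j(r+s)}{js}\frac{x^j}{j(r+s)}\Big].$$

At $x=p^rq^s$ this series equals $z$. Applying $s\,x\,d/dx$ gives

$$\langle N1_Z\rangle_-=\frac{1-z}{1+\rho}\sum_{j\ge1}\binom{j(r+s)}{js}x^j.$$

Together with (3.4) this proves (3.3). Positivity follows from $\langle w\rangle_+-\beta\ge p\beta(\gamma-1)$. ∎

Thus $\lambda$ has a concave cusp at every rational point, and is differentiable elsewhere. We look for its critical points by solving $F=0$ for $p$ rather than for $l$.

**Lemma 2.** *For each $l$ and each rule, the equation*

$$\langle wY\rangle_\pm=0 \tag{3.5}$$

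*has exactly one solution $p_\pm(l)$ with $B>0$. The sign of $F_\pm(l,p)$ is that of $p-p_\pm(l)$. At the solution, $\partial_pF>0$ and*

$$1/\gamma\le\kappa\le\gamma,\qquad\text{where }\kappa=A/B. \tag{3.6}$$

*Moreover $p_-\le p_+$, with strict inequality exactly at the rational points.*

*Proof.* From (2.5) and the range of $w$,

$$\beta(B-\gamma A)\langle N\rangle\le\langle wY\rangle\le\beta(\gamma B-A)\langle N\rangle.$$

As $p$ increases, $B$ runs over $(0,\infty)$. So a solution exists, and every solution satisfies (3.6). It suffices to prove that the $p$-derivative is positive at every solution.

Differentiating the weight $p^Uq^N$ gives $p\,\partial_p\langle wY\rangle=\langle wYX\rangle$. At a solution we may subtract any constant from $X$. Put $\epsilon=\rho-1$ and

$$c_0=1-\frac{B+\epsilon}{A+\epsilon}.$$

By (2.2), $A>\sqrt\theta\,\epsilon$. Hence $A>\epsilon$ and $AB\ge A^2/\gamma>\epsilon^2$. There are two kinds of cycle.

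If $N\epsilon<1$, then $U=N+1$ under both rules, and

$$Y=1-N(A+\epsilon),\qquad X-c_0=\frac{B+\epsilon}{A+\epsilon}\,Y.$$

If $N\epsilon\ge1$, then

$$Y\le1-\frac A\epsilon<0,\qquad X-c_0\le1-\frac B\epsilon-c_0=\frac{\epsilon^2-AB}{\epsilon(A+\epsilon)}<0.$$

So $Y(X-c_0)\ge0$ on every cycle, with strict inequality for $N=0$. The derivative is therefore positive. The last assertion follows from (3.3). ∎

By Lemmas 1 and 2, $p_+(l)$ and $p_-(l)$ are the right and left limits of a single *critical curve*, which jumps upwards at each rational point. By (3.6) the curve tends to $1/2$ as $l\to0$ and to $1$ as $l\to1$. Over a compact range of $l$ it stays in a compact subset of $\mathcal D$.

Whether the curve is monotone depends on $Q$. On the curve $\langle wU\rangle=\theta\langle wN\rangle$, so that

$$(1+l)^2\langle\tau\rangle Q=\langle w(1-w)Y^2\rangle-\Theta\langle wN\rangle. \tag{3.7}$$

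To estimate this we put $\delta=\kappa-1$ and $y=\langle hN\rangle/\langle N\rangle$. Averaging the identity

$$Y^2=\kappa^2X^2-(\kappa^2-1)h^2+2A\delta hN$$

with the help of (2.5) gives

$$\frac{\langle Y^2\rangle}{\langle N\rangle}=(\theta+\delta\rho)\big(1+\theta+\delta(1+\rho)\big)-(\kappa^2-1)\frac{\langle h^2\rangle}{\langle N\rangle}+2A\delta y. \tag{3.8}$$

**Lemma 3.** *Suppose that $Q_\pm(l,p_\pm(l))<0$ for all $l$ in an open interval. On that interval $p_+$ is strictly increasing, with difference quotients locally bounded below by a positive constant. Its increments are the sum of its jumps and the integral of $\pi(l)=-Q/\partial_pF$, evaluated on the critical curve.*

*Proof.* Fix $l_0$. By Lemmas 1 and 2 there is a small rectangle to the right of $(l_0,p_+(l_0))$ that contains the curve, and in which $-Q$ and $\partial_pF$ lie between positive constants. For $l<l'$ in this rectangle, (3.2) and the mean value theorem give

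$$\partial_pF_+(l',\xi)\,[p_+(l')-p_+(l)]=-\int_l^{l'}Q(u,p_+(l))\,du+\sum_{l<u\le l'}D(u,p_+(l)),$$

for some intermediate value $\xi$. The same holds to the left of $(l_0,p_-(l_0))$, and the jump at $l_0$ is nonnegative. This proves the lower bound.

The last sum is at most $\mu((l,l'])$, where $\mu$ is a finite atomic measure with masses $O(e^{-cs})$. Hence $p_+$ has no singular continuous part. Since $\mu$ has zero derivative almost everywhere, dividing by $l'-l$ gives $p_+'=\pi$ almost everywhere. ∎

## 4. Discussion of the results

We write $l_{\max}(p)$ for the optimal fraction and $\rho_{\max}=\rho(l_{\max})$.

**Theorem 1.** *Let $0<\alpha\le2/3$.*

1. *For every $p\in(1/2,1)$ the optimal fraction is unique. The function $\rho_{\max}$ is nondecreasing, is locally Lipschitz, and maps $(1/2,1)$ onto $(1,\infty)$.*
2. *Each irrational value is taken once. Each rational value $\rho(l)=r/s$ is taken on the nondegenerate interval $[p_-(l),p_+(l)]$ determined by (3.5).*
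3. *Uniformly for $r/s$ in a compact subset of $(1,\infty)$, the width of this plateau satisfies*

$$p_+-p_-\asymp s^{-1/2}e^{-(r+s)\mathcal I},\qquad 
\mathcal I=\frac r{r+s}\ln\frac{r}{(r+s)p_+}+\frac s{r+s}\ln\frac{s}{(r+s)(1-p_+)}. \tag{4.1}$$

4. *The complement of the plateaux is nowhere dense. It has positive Lebesgue measure in every interval that is not contained in a single plateau.*

Here $\asymp$ means that the ratio of the two sides lies between positive constants.

*Proof.* The Appendix shows that (3.7) is negative along the whole critical curve. By Lemma 3 the curve increases strictly from $1/2$ to $1$. So for each $p$ there is exactly one $l$ with $p_-(l)\le p\le p_+(l)$. By Lemma 2, $\lambda$ increases strictly up to this point, and then decreases strictly until it vanishes. Thus $l_{\max}$ is the generalized inverse of $p_+$, and parts 1 and 2 follow from Lemmas 2 and 3.

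For part 3, the mean value theorem gives

$$D(l,p_+)=F_-(l,p_+)-F_-(l,p_-)=\partial_pF_-(l,\xi)\,(p_+-p_-).$$

Apart from finitely many points, a compact range of $l$ is covered by finitely many of the rectangles used in Lemma 3. Hence $\partial_pF_-\asymp1$. The prefactor in (3.3) is also $\asymp1$. By Stirling's formula the $j$-th term of that series is $\asymp(js)^{-1/2}e^{-j(r+s)\mathcal I}$. Since (3.6) keeps $\mathcal I$ away from zero, the series is comparable to its first term.

For part 4, an interval on which $\rho_{\max}$ is not constant contains a plateau, by continuity. By Lemma 3, the values of $p$ for which $l_{\max}$ is an irrational point of $(l_1,l_2)$ form a set of measure

$$\int_{l_1}^{l_2}\pi(l)\,dl>0. \tag{4.2}$$

∎

Let us compare with [11]. At integer $\rho$, rule $+$ always gives $h=1$, so (3.5) reduces to $\kappa=1$. Rule $-$ gives $h=0$ whenever $N\ge1$, so (3.5) reduces to $\kappa=\gamma$. Hence

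$$p_+=\frac{1+l}2,\qquad \frac{p_-}{1-p_-}=\rho+\frac A\gamma. \tag{4.3}$$

These are the values $p_{max}$ and $p_{min}$ of [11]. Theorem 1 shows that for $\alpha\le2/3$ they describe the global optimum.

The two ends of the staircase can be treated for any degree of prudence.

**Theorem 2.** *For every $\alpha\in(0,1)$ the conclusions of Theorem 1 hold locally, for $p$ close enough to $1/2$ and for $p$ close enough to $1$. As $\eta\to0$, the plateaux cover a subset of $(1/2,1/2+\eta)$ of measure*

$$\alpha\eta+O(\eta^2). \tag{4.4}$$

*Proof.* By (3.6), when $p$ is near $1/2$ all critical points have $l$ near $0$. When $p$ is near $1$, $\lambda$ is increasing until $l$ is near $1$. It therefore suffices to check the hypothesis of Lemma 3 at the two ends.

Let $l\to1$ along the critical curve. Then $A/\theta\to1$, $\rho/\theta\to0$ and $A/2\le B\le2A$. By (2.5),

$$B^2\langle N^2\rangle\le[(\rho+B)(1+\rho+B)+2B]\langle N\rangle,$$

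so that $\langle N(N-1)\rangle=o(\langle N\rangle)$. Using $Y^2\le h+A^2N^2$ and $\beta\le w\le2\beta$, we get $\langle wY^2\rangle\le(1+o(1))\Theta\langle wN\rangle$. Since $1-w\le\alpha<1$, the expression (3.7) is negative.

Now let $l\to0$. Then $A$, $B$, $\delta$ and $w-\beta$ are all $O(l)$. By (2.5) and (3.8), both $\langle X^2\rangle$ and $\langle Y^2\rangle$ equal $(2+O(l))\langle N\rangle$. Hence

$$(1+l)^2\langle\tau\rangle Q=(2\alpha\beta-2\beta+O(l))\langle N\rangle=(-2\beta^2+O(l))\langle N\rangle<0.$$

Moreover $Y=\kappa X-\delta h$ and $\langle h|X|\rangle\le2B\langle N\rangle$, so

$$p(1+l)\langle\tau\rangle\,\partial_pF=\langle wYX\rangle=(2\beta+O(l))\langle N\rangle.$$

On the curve $p/q=\rho+A/\kappa=\theta+O(l^2)$. It follows that $p_\pm=(1+l)/2+O(l^2)$ and $\pi=\beta/2+O(l)$. Thus $l_{\max}(1/2+\eta)=2\eta+O(\eta^2)$. By (4.2), the complement of the plateaux has measure $\beta\eta+O(\eta^2)$. ∎

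In the middle of the range a very prudent investor behaves differently. For an integer $k\ge2$, let $l_k$ be the solution of $\rho(l)=k$. With $l$, $A$, $\Theta$ and $\gamma$ evaluated at $l_k$, consider the equation

$$\alpha\Big[(\gamma k+A)(\gamma(k+1)+A)-\frac{\gamma Al}{1+l}\Big]=\Theta. \tag{4.5}$$

The bracket is a polynomial in $\gamma$ with positive coefficients, and $\gamma$ increases with $\alpha$. The left side therefore increases strictly from zero. At $\alpha=1$ it equals $(\theta+lk)(1+\theta+l(k+1))-Al>\Theta$. So (4.5) has a unique root $\alpha_k\in(0,1)$.

For $k=2$ we have $l_2=(\sqrt5-1)/2$ and $A=\sqrt5$, and the equation becomes

$$\alpha\Big[6\gamma^2+\frac{5+7\sqrt5}2\,\gamma+5\Big]=11+5\sqrt5,\qquad \gamma=\frac{1+l_2}{1+(1-\alpha)l_2}.$$

The right side is $22.18\ldots$. The left side is $22.16\ldots$ at $\alpha=0.722$ and $22.20\ldots$ at $\alpha=0.723$. Hence $\alpha_2=0.722\ldots$.

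**Theorem 3.** *Let $\alpha>\alpha_k$. There is $\eta>0$ such that no fraction in $(l_k-\eta,l_k)$ is optimal for any $p$. For some $p$ there are two optimal fractions, one on each side of this interval. Moreover, $l_k$ is not optimal for $p$ equal to, or slightly above, $p_-(l_k)$.*

*Proof.* We evaluate (3.7) for rule $-$ at $(l_k,p_-(l_k))$, where $\kappa=\gamma$ and $\langle h^2\rangle=\langle h\rangle=p=B\langle N\rangle$. Cycles with $N\ge1$ have $h=0$ and $w=\beta$. The cycle with $N=0$ has $Y=1$ and $w(1-w)=\alpha\beta\gamma^2/(1+l)$. Therefore $\langle wN\rangle=\beta\langle N\rangle$ and

$$\langle w(1-w)Y^2\rangle=\alpha\beta\Big[\langle Y^2\rangle-p+\frac{\gamma^2p}{1+l}\Big].$$

Substituting (3.8), we find that (3.7) equals $\beta\langle N\rangle$ times the left side of (4.5) minus its right side. This is positive. So $Q\ge c>0$ in a small rectangle that lies to the left of $(l_k,p_-(l_k))$ and contains the critical curve.

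A fraction $r/s\in[\rho(l),k)$ has $s\ge1/(k-\rho(l))$. By Lemma 1, the jumps $D$ in $[l,l_k)$ thus add up to $o(l_k-l)$, uniformly in the rectangle.

Suppose that some $l$ just below $l_k$ is optimal for some $p$. Then $p_-(l)\le p\le p_+(l)$, so $(l,p)$ lies in the rectangle and $F_-(l,p)\ge0$. Integrating (3.2) gives

$$\lambda(l_k,p)-\lambda(l,p)\ge\frac c2(l_k-l)^2-o\big((l_k-l)^2\big)>0,$$

a contradiction. This proves the first assertion.

Consider the set of $p$ having an optimum $l\le l_k-\eta$, and the set of $p$ having an optimum $l\ge l_k$. By Lemma 1 and (2.3), $\lambda$ is jointly continuous, so both sets are closed in $(1/2,1)$. They cover this interval, and both are nonempty by Theorem 2. By connectedness they intersect.

Finally, at $p=p_-(l_k)$, formula (3.2) gives

$$F_+(l,p)\le-c(l_k-l)+o(l_k-l)<0$$

for $l$ just below $l_k$. Such an $l$ does strictly better than $l_k$. By continuity it still does so for slightly larger $p$. ∎

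## 5. Conclusions

The shape of the optimal constant strategy is decided by two contributions to the curvature of the growth rate. The cusps (3.3) are always concave and produce the plateaux. The smooth part (3.7) can have either sign.

For $\alpha\le2/3$ the smooth part is concave at every critical point, and the staircase seen in [11] is real, continuous and incomplete. For $\alpha>\alpha_2$ it becomes convex just below $\rho=2$. The optimal fraction then undergoes a first-order transition and skips a whole interval of values.

We have not decided whether the staircase is continuous for all $p$ when $2/3<\alpha\le\alpha_2$, although Theorem 2 covers its two ends. We conjecture that $\alpha_2$ is the exact threshold. All our results concern the constant fractions of model (2.1), and we make no claim of optimality among strategies that vary in time.

## Appendix

We prove that (3.7) is negative on the critical curve when $\alpha\le2/3$. Put $v=\sqrt\theta>1$ and $K=e^{ah}\in[1,1+l]$.

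The quantity $w(1-w)/\beta=\alpha K/(\alpha+\beta K)^2$ increases with $\alpha$. At $\alpha=2/3$ it equals $6K/(2+K)^2$, which increases on $[1,2]$. Hence

$$w(1-w)\le\beta\,\frac{6(1+l)}{(3+l)^2}=\frac{3\beta\Theta}{4\Theta+1}.$$

Using $a\ge l/(1+l)$, we also have

$$\frac w\beta-1=\frac{\alpha(K-1)}{\alpha+\beta K}\ge\frac{\alpha ah}{1+\beta l}\ge\frac{(\gamma-1)h}{1+l}.$$

It therefore suffices to show that

$$\frac{\langle Y^2\rangle}{\langle N\rangle}<\frac{4\Theta+1}3\Big[1+\frac{(\gamma-1)y}{1+l}\Big]. \tag{A.1}$$

We shall use

$$\gamma-1\le d:=\frac{2l}{3+l}=\frac{v^2-1}{2v^2+1}<\frac12.$$

*The case $\delta\le0$.* Here $2/3\le\kappa\le1$ by (3.6), and $\langle h^2\rangle\le\langle h\rangle=B\langle N\rangle$. So (3.8) is at most

$$\Theta+(\kappa^{-1}-\kappa)A<\Theta+\theta-1<4\Theta/3,$$

which proves (A.1).

*The case $\delta>0$.* We have

$$\langle h^2\rangle\ge p\ge\langle h\rangle-\langle hN\rangle=(B-y)\langle N\rangle,$$

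and $(\kappa^2-1)B=(\kappa-\kappa^{-1})A\ge(2\delta-\delta^2)A$. Expanding (3.8) gives

$$\frac{\langle Y^2\rangle}{\langle N\rangle}\le\Theta+\delta(2\rho\theta+3\rho-\theta)+\delta^2(\rho^2+\theta)+\delta(2A+2+\delta)y. \tag{A.2}$$

Since $\delta\le\gamma-1<l$ and $A<\theta-1$, the last term is at most $(\gamma-1)(2\theta+l)y$. The inequalities $1+l\le(1+\theta)/2$ and $l\le2\theta/3$ give $(1+l)(2\theta+l)\le4\Theta/3$. So this term is covered by the $y$-term of (A.1).

For the two middle terms of (A.2) we use $\rho<v$, $\delta\le d$ and $2dv^2=v^2-1-d$. Their sum is at most $d(2v^3+3v-1-d)$, and we must show that this is smaller than $(\Theta+1)/3$. With $\Theta=v^4+v^2$, direct expansion gives

$$3(2v^2+1)\Big[\frac{\Theta+1}3-d(2v^3+3v-1-d)\Big]=(v-2)^2(2v^4+2v^3+3v^2+v-2)+3\big[(v^2-1)d-(v-2)\big].$$

The first term on the right is nonnegative for $v>1$. The second is clearly positive for $1<v\le2$. For $v>2$ it is positive because $d>1/3$ and $v^2-1>3(v-2)$. This proves (A.1). ∎
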